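\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Rosenthal's inequalities via order statistics]{Rosenthal's inequalities for quasi-Banach symmetric spaces: a short proof via order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao, Sukochev, Xie and Zanin characterized the symmetric quasi-Banach function spaces $X$ with the Fatou property in which
$$\big\|\,\|(f_k)_{k\geq1}\|_E\,\big\|_X$$
can be computed, up to constants, from the disjoint sum of the independent random variables $f_k$, for every symmetric quasi-Banach sequence space $E$. We give a short proof of their theorem. It estimates the order statistics of $(f_k)$ one at a time, and its only probabilistic tools are the union bound and Markov's inequality. The proof shows that the Fatou property is unnecessary, and it also gives the corresponding formula for $\Phi$-moments.
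\end{abstract}

\maketitle

\section{Introduction}

Consider a symmetric quasi-Banach function space $X$ on $(0,1)$, a symmetric quasi-Banach sequence space $E$, and independent random variables $f_k\in X$, $k\geq1$. Write $f=\bigoplus_{k\geq1}f_k$ for their disjoint sum and $\mu(f)$ for its decreasing rearrangement (the notation is explained in Section \ref{prelim}). This paper concerns the equivalence
\begin{equation}\label{main}
\big\|\,\|(f_k)_{k\geq1}\|_E\,\big\|_X\approx_{X,E}\big\|\mu(f)\chi_{(0,1)}\big\|_X+\big\|\big(\mu(k,f)\big)_{k\geq1}\big\|_E.
\end{equation}

For $X=L_p$ and $E=\ell_1$, this goes back to Rosenthal \cite{Ro}. Johnson and Schechtman \cite{JS} replaced $L_p$ with a large class of symmetric spaces. Following work of Gordon, Litvak, Sch\"utt and Werner \cite{GLSW} on Orlicz norms, Montgomery-Smith \cite{MS} proved \eqref{main} for Banach spaces $E$ and $X$ such that $X$ contains some $L_q$, $q<\infty$. Junge \cite{Ju} found the optimal order of the constant for $X=L_p$. Astashkin and Sukochev \cite{AS05,AS11} connected the problem with the Kruglov operator $K$, and Astashkin and Tikhomirov \cite{AT} studied it for quasi-normed spaces.

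Jiao, Sukochev, Xie and Zanin \cite[Theorem 1.1]{JSXZ} determined the spaces $X$ with the Fatou property for which \eqref{main} holds with every $E$. Their theorem is the equivalence (i)$\Leftrightarrow$(ii) below. We prove it without the Fatou property, by passing through a third condition. For a measurable function $g$ on $(0,1)$ and an integer $j\geq1$, put
$$(T_jg)(t)=\mu\big((2^{j-1}t)^{1/j},g\big),\quad 0<t<1.$$
Thus $T_jg$ is distributed as the minimum of $j$ independent copies of $|g|$, multiplied by the indicator of an independent event of probability $2^{1-j}$.

\begin{theorem}\label{main thm}
For a symmetric quasi-Banach function space $X$ on $(0,1)$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The equivalence \eqref{main} holds for all symmetric quasi-Banach sequence spaces $E$ and all sequences $(f_k)_{k\geq1}\subset X$ of independent random variables.
\item $K:X_p\to X_p$ for all $0<p<1$, where $X_p$ denotes the $p$-th power of $X$.
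\item For every $\beta>0$,
$$\|T_jg\|_X\lesssim_{X,\beta}j^{-\beta}\|g\|_X,\quad g\in X,\quad j\geq1.$$
\end{enumerate}
\end{theorem}

Condition (iii) is immediate for $X=L_p$, so we recover \cite[Corollary 1.2]{JSXZ}.

\begin{corollary}\label{cor}
Let $0<p,q<\infty$, let $(f_k)_{k\geq1}\subset L_p(0,1)$ be independent and let $f=\bigoplus_{k\geq1}f_k$. Then
$$\big\|\,\|(f_k)_{k\geq1}\|_{\ell_q}\,\big\|_{L_p}\approx_{p,q}
\begin{cases}\|f\|_{L_p+L_q},&p\leq q,\\ \|f\|_{L_p\cap L_q},&q\leq p.\end{cases}$$
\end{corollary}

The same lemmas give the modular estimate \cite[Theorem 1.3]{JSXZ}. It is stated there for Orlicz functions with the $\Delta_2$-condition, but convexity plays no role.

\begin{theorem}\label{modular thm}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(2t)\leq C_\Phi\Phi(t)$ for $t>0$. Let $E$ be a symmetric quasi-Banach sequence space. If $f_1,\dots,f_n$ are independent and $f=\bigoplus_{k=1}^nf_k$, then
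$$\int_0^1\Phi\big(\|(f_k(t))_{k=1}^n\|_E\big)\,dt\approx_{E,\Phi}\int_0^1\Phi(\mu(t,f))\,dt+\Phi\big(\|(\mu(k,f))_{k=1}^n\|_E\big).$$
\end{theorem}

The proof of (ii)$\Rightarrow$(i) in \cite{JSXZ} cuts each $f_k$ at the level $\mu(1,f)$. The large parts are handled by the quasi-Banach Johnson--Schechtman inequality of \cite{ASZ}. The bounded parts are handled by Junge's theorem on doubly stochastic matrices \cite{Ju} and an extrapolation formula for a Marcinkiewicz norm. The lower estimate is taken from \cite{JS} and \cite{AT}. The converse implication rests on \cite[Theorem 7]{ASZ}, which is where the Fatou property is needed.

We use none of these results. Instead we cut the $j$-th largest of the $|f_k|$ at a level that depends on $j$, namely $\mu(\lceil j/12\rceil,f)$. By the union bound, the excess over this level is dominated in distribution by $T_j(\mu(f)\chi_{(0,1)})$. Adding up the excesses in $E$, and then in $X$, costs only a power of $j$, which (iii) absorbs. Conversely, (iii) follows from either (i) or (ii) by looking at the single event on which $n$ independent terms are all large. The only outside result in the proof of Theorem \ref{main thm} is the Aoki--Rolewicz theorem.

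Several ingredients come from earlier work. The closest argument is that of Montgomery-Smith \cite[proof of Theorem 1]{MS}. He uses the same union bound for order statistics, in an argument he credits to van Zuijlen, Marcus--Pisier and Marcus--Zinn. He extracts from it one quantile of $\|(f_k)\|_E$ and then applies inequalities of Hoffmann-J\o rgensen type, whereas we keep the bound at all levels. Condition (iii) is related to the criterion for $K$ to be bounded on a Lorentz space in \cite[Theorem 5.1]{AS05}, which involves the quantities $u^j/j!$. Our test sequence for (i)$\Rightarrow$(iii) is the one in \cite[Theorem 3.5]{AS05}. In Lemma \ref{lower lemma}, the estimate for the maximum is a form of \cite[Lemma 3]{JS}. The event $A$ in that lemma, and the series that bounds its complement, appear in \cite[Lemma 4.6]{JSXZ}. There they are reached through \cite[Proposition 1]{AT}, which we replace with Markov's inequality.

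Section \ref{prelim} fixes the notation. Theorem \ref{main thm} and Corollary \ref{cor} are proved in Section \ref{proofs}, and Theorem \ref{modular thm} in Section \ref{modular}.

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on the parameters shown as subscripts, and $A\approx B$ if $A\lesssim B\lesssim A$. A quasi-norm is taken to be $\infty$ outside its space, and $\inf\emptyset=\infty$.

\subsection{Symmetric quasi-Banach function/sequence spaces}

Let $m$ be the Lebesgue measure. For a measurable function $f$ on $(0,1)$ or $(0,\infty)$, and for $\lambda\geq0$, $t>0$, put
$$d_f(\lambda)=m(|f|>\lambda),\qquad \mu(t,f)=\inf\{\lambda\geq0:\ d_f(\lambda)<t\}.$$
Then $d_{\mu(f)}=d_f$. Since $d_f$ is nonincreasing and right-continuous,
\begin{equation}\label{quantile}
d_f(\lambda)\leq t\ \text{ if }\lambda\geq\mu(t,f),\qquad d_f(\lambda)\geq t\ \text{ if }\lambda<\mu(t,f).
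\end{equation}
The disjoint sum $f=\bigoplus_kf_k$ is the function on $(0,\infty)$ that equals $f_k(t-k+1)$ for $t\in(k-1,k)$. It satisfies $d_f=\sum_kd_{f_k}$. The definition of $T_j$ gives
\begin{equation}\label{T dist}
d_{T_jg}=2^{1-j}d_g^{\,j}.
\end{equation}
The decreasing rearrangement $x^*$ of a sequence $x=(x_k)_{k\geq1}$ is determined by
$$x_j^*>\lambda\iff{\rm Card}\{k:\ |x_k|>\lambda\}\geq j\qquad(\lambda\geq0,\ j\geq1).$$

A nonzero quasi-Banach space $X$ of measurable functions on $(0,1)$ is \emph{symmetric} if $d_h\leq d_g$ implies $\|h\|_X\leq\|g\|_X$. A quasi-Banach sequence space $E$ is \emph{symmetric} if $y^*\leq x^*$ implies $\|y\|_E\leq\|x\|_E$. We normalize the unit vectors by $\|e_k\|_E=1$, so that $\|x\|_E=\|x^*\|_E\geq x_1^*$. Put $(\sigma_nx)_j=x_{\lceil j/n\rceil}$. Splitting $\sigma_nx$, or $\mu(h)$, into $n$ equidistributed disjoint pieces shows that
\begin{equation}\label{dilation}
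\|\sigma_nx\|_E\lesssim_{E,n}\|x\|_E,\qquad d_h\leq n\,d_g\ \Longrightarrow\ \|h\|_X\lesssim_{X,n}\|g\|_X.
\end{equation}
In particular, $\chi_{(0,1)}\in X$. The $p$-th power $X_p$ is defined by $\|h\|_{X_p}=\|\,|h|^{1/p}\|_X^p$.

For infinite sequences, measurability of $t\mapsto\|(f_k(t))_{k\geq1}\|_E$ is implicit in \eqref{main}. Nothing below depends on it, because we bound this function pointwise, on both sides, by measurable functions.

The Aoki--Rolewicz theorem \cite[Chapter 1]{KPR} states that for every quasi-normed space $Y$ there is $r\in(0,1]$ such that $\|\sum_jy_j\|_Y^r\lesssim_Y\sum_j\|y_j\|_Y^r$ for all finite sums. We use it in the following form.

\begin{lemma}\label{sum lemma}
Let $Y$ be a symmetric quasi-Banach function or sequence space. There is $\alpha_Y>0$ such that, for all nonnegative $y_j\in Y$, the pointwise sum satisfies
$$\Big\|\sum_{j\geq1}y_j\Big\|_Y\lesssim_Y\sup_{j\geq1}j^{\alpha_Y}\|y_j\|_Y.$$
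\end{lemma}
\begin{proof}
Take $\alpha_Y=2/r$, and assume that the supremum $M$ is finite. As $\|y_j\|_Y^r\leq M^rj^{-2}$, the partial sums $s_n$ converge in $Y$ to some $s$ with $\|s\|_Y\lesssim_YM$. For $l\geq n$ we have $(s_n-|s|)_+\leq|s_l-s|$. Letting $l\to\infty$ gives $s_n\leq|s|$ almost everywhere, and hence $\sum_jy_j\leq|s|$.
\end{proof}

The choice $y_j=|x_j|e_j$ yields
\begin{equation}\label{E bound}
\|x\|_E\lesssim_E\sup_{j\geq1}j^{\alpha_E}|x_j|.
\end{equation}

\subsection{The Kruglov operator}

We identify the probability spaces $(0,1)$ and $\prod_{k\geq0}(0,1)$ by a measure-preserving map. Let $\nu=\nu(\omega_0)$ be a Poisson random variable with $m(\nu=n)=1/(e\,n!)$, $n\geq0$. The Kruglov operator \cite{AS05} is
$$(Kg)(\omega)=\sum_{k=1}^{\nu(\omega_0)}g(\omega_k).$$
For $g\geq0$ put $K_pg=(K(g^p))^{1/p}$. Since $|Kh|\leq K|h|$, the operator $K$ is bounded on $X_p$ exactly when
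\begin{equation}\label{Kp}
\|K_pg\|_X\lesssim_{X,p}\|g\|_X,\quad 0\leq g\in X.
\end{equation}
It makes no difference whether $K:X_p\to X_p$ is read as ``is bounded'' or as ``maps into''. Indeed, if \eqref{Kp} fails, choose $g_j\geq0$ with $\|g_j\|_X=j^{-\alpha_X}$ and $\|K_pg_j\|_X\geq j$. Then $g=\sum_jg_j\in X$ by Lemma \ref{sum lemma}, while $K_pg\geq K_pg_j$ for all $j$, so $K_pg\notin X$.

\section{Proofs of Theorem \ref{main thm} and Corollary \ref{cor}}\label{proofs}

Given independent random variables $(f_k)_{k\geq1}$ with disjoint sum $f$, we write
$$\xi=(\xi_j)_{j\geq1}=\big((f_k)_{k\geq1}\big)^*,\qquad a=(a_k)_{k\geq1}=\big(\mu(k,f)\big)_{k\geq1},\qquad u=\mu(f)\chi_{(0,1)}.$$
Then $d_u=\min\{1,d_f\}$, and \eqref{main} reads $\|\,\|\xi\|_E\|_X\approx_{X,E}\|u\|_X+\|a\|_E$. Independence is used only in the first lemma below. Lemma \ref{lower lemma} gives the lower estimate, and Lemmas \ref{upper lemma} and \ref{assembly lemma} give the upper one.

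\begin{lemma}\label{tails lemma}
For $j\geq1$ and $\lambda\geq0$,
$$m(\xi_j>\lambda)\leq\frac{d_f(\lambda)^j}{j!},\qquad m(\xi_j\leq\lambda)\leq2^{j-1}e^{-d_f(\lambda)/2}.$$
\end{lemma}
\begin{proof}
Put $p_k=m(|f_k|>\lambda)$ and $N={\rm Card}\{k:|f_k|>\lambda\}$. Then $\sum_kp_k=d_f(\lambda)$ and $\{\xi_j>\lambda\}=\{N\geq j\}$. The union bound and Markov's inequality give, respectively,
\begin{align*}
m(N\geq j)&\leq\sum_{k_1<\dots<k_j}p_{k_1}\cdots p_{k_j}\leq\frac{d_f(\lambda)^j}{j!},\\
m(N\leq j-1)&\leq2^{j-1}\,\mathbb{E}\,2^{-N}=2^{j-1}\prod_k\Big(1-\frac{p_k}2\Big)\leq2^{j-1}e^{-d_f(\lambda)/2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lower lemma}
We have $d_u\leq3d_{\xi_1}$. Moreover, $a\leq\sigma_4\xi$ on a set $A$ with $m(A)>\frac1{10}$.
\end{lemma}
\begin{proof}
By Lemma \ref{tails lemma}, $d_{\xi_1}\geq1-e^{-d_f/2}\geq\frac13\min\{1,d_f\}$. For the second claim, let
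$$A=\{\xi_j\geq a_{4j-3}\text{ for all }j\geq1\}.$$
If $\lambda<a_{4j-3}$, then $d_f(\lambda)\geq4j-3$ by \eqref{quantile}. Letting $\lambda\uparrow a_{4j-3}$ in Lemma \ref{tails lemma}, we get
$$1-m(A)\leq\sum_{j\geq1}m(\xi_j<a_{4j-3})\leq\sum_{j\geq1}2^{j-1}e^{-(4j-3)/2}=\frac{e^{-1/2}}{1-2e^{-2}}<\frac9{10}.$$
On $A$ we have $a_k\leq a_{4\lceil k/4\rceil-3}\leq\xi_{\lceil k/4\rceil}$ for every $k$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{upper lemma}
Suppose that $a_1<\infty$, and put $\eta_j=(\xi_j-a_{\lceil j/12\rceil})_+$. Then
$$\xi\leq\sigma_{12}a+\eta,\qquad d_{\eta_j}\leq2^{1-j}d_u^{\,j}\quad(j\geq1).$$
\end{lemma}
\begin{proof}
The first inequality is clear. Let $l=\lceil j/12\rceil$. By \eqref{quantile},
$$d_f(a_l+\lambda)\leq\min\{l,d_f(\lambda)\}\leq l\,d_u(\lambda).$$
Hence, by Lemma \ref{tails lemma},
$$d_{\eta_j}(\lambda)=m(\xi_j>a_l+\lambda)\leq\frac{l^j}{j!}\,d_u(\lambda)^j.$$
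If $j\leq12$, then $l^j/j!=1/j!\leq2^{1-j}$. If $j>12$, then $l\leq j/6$ and $j!\geq(j/e)^j$, so $l^j/j!\leq(e/6)^j\leq2^{-j}$.
\end{proof}

\begin{lemma}\label{assembly lemma}
Let $X$ satisfy {\rm (iii)}, and let $g\in X$. If $\eta=(\eta_j)_{j\geq1}$ is any sequence of nonnegative random variables with $d_{\eta_j}\leq2^{1-j}d_g^{\,j}$, then $\|\,\|\eta\|_E\|_X\lesssim_{X,E}\|g\|_X$ for every symmetric quasi-Banach sequence space $E$.
\end{lemma}
\begin{proof}
By \eqref{T dist}, $\|\eta_j\|_X\leq\|T_jg\|_X$. Now \eqref{E bound}, Lemma \ref{sum lemma} and (iii) give
\[
\big\|\,\|\eta\|_E\big\|_X\lesssim_E\Big\|\sum_{j\geq1}j^{\alpha_E}\eta_j\Big\|_X\lesssim_X\sup_{j\geq1}j^{\alpha_X+\alpha_E}\|T_jg\|_X\lesssim_{X,E}\|g\|_X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
(iii)$\Rightarrow$(i). By Lemma \ref{lower lemma} and \eqref{dilation},
$$\|u\|_X\lesssim_X\|\xi_1\|_X\leq\big\|\,\|\xi\|_E\big\|_X,\qquad\|a\|_E\,\chi_A\lesssim_E\|\xi\|_E.$$
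Since $\|\chi_A\|_X\geq\|\chi_{(0,1/10)}\|_X>0$, the lower estimate in \eqref{main} follows. For the upper estimate we may assume that $u\in X$ and $a\in E$. Lemma \ref{upper lemma} and \eqref{dilation} give
\begin{equation}\label{pointwise}
\|\xi\|_E\lesssim_E\|a\|_E+\|\eta\|_E,
\end{equation}
and $\|\,\|\eta\|_E\|_X\lesssim_{X,E}\|u\|_X$ by Lemma \ref{assembly lemma}. Taking the quasi-norm of $X$ in \eqref{pointwise} proves (i).

\smallskip
(iii)$\Rightarrow$(ii). Let $0\leq g\in X$, and let $\zeta$ be the decreasing rearrangement of the random sequence $(g(\omega_1),\dots,g(\omega_\nu),0,0,\dots)$. Then $K_pg=\|\zeta\|_{\ell_p}$. The union bound, applied conditionally on $\nu$, gives
$$d_{\zeta_j}\leq\sum_{n\geq j}\frac1{e\,n!}\binom nj d_g^{\,j}=\frac{d_g^{\,j}}{j!}\leq2^{1-j}d_g^{\,j}.$$
So \eqref{Kp} follows from Lemma \ref{assembly lemma} with $E=\ell_p$.

\smallskip
(i)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iii). Fix $0\leq g\in X$, $0<p<1$ and $n\geq1$. We claim that, under either hypothesis, there is a function $F$ such that
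\begin{equation}\label{test}
\|F\|_X\lesssim_{X,p}\|g\|_X,\qquad d_F(n^{1/p}\lambda)\geq\frac{d_g(\lambda)^n}{e\,n^n}\quad(\lambda\geq0).
\end{equation}

Under (ii), take $F=K_pg$. It exceeds $n^{1/p}\lambda$ when $\nu=n$ and $g(\omega_1),\dots,g(\omega_n)$ all exceed $\lambda$. This event has probability $d_g(\lambda)^n/(e\,n!)$.

Under (i), take independent nonnegative $f_1,\dots,f_n$ with $d_{f_k}=d_g/n$, and put $F=\|(f_k)_{k=1}^n\|_{\ell_p}$. For this sequence, $u=\mu(g)$ and $a=(a_1,0,0,\dots)$ with $a_1\chi_{(0,1)}\leq u$. Thus \eqref{main} gives $\|F\|_X\lesssim_{X,p}\|g\|_X$. Also, $F>n^{1/p}\lambda$ when $f_1,\dots,f_n$ all exceed $\lambda$, which has probability $(d_g(\lambda)/n)^n$. The claim is proved.

Now let $j\geq9$ and choose $n=\lfloor\sqrt j\rfloor\geq3$. Then $n\leq j$ and
$$e\,n^n\leq4\cdot2^{n(n-1)}\leq2^{n^2-1}\leq2^{j-1}.$$
As $d_g\leq1$, it follows from \eqref{T dist} and \eqref{test} that $d_{T_jg}(\lambda)\leq d_F(n^{1/p}\lambda)$ for all $\lambda\geq0$. Therefore
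$$\|T_jg\|_X\leq n^{-1/p}\|F\|_X\lesssim_{X,p}j^{-1/(2p)}\|g\|_X.$$
For $j<9$ we simply use $\|T_jg\|_X\leq\|g\|_X$. Since $p$ is arbitrarily small and $T_jg=T_j|g|$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{T dist}, $d_{T_jg}\leq2^{1-j}d_g$, so $\|T_jg\|_p\leq2^{(1-j)/p}\|g\|_p$. Hence $L_p$ satisfies (iii). Put $v=\mu(f)\chi_{(1,\infty)}$. Monotonicity of $\mu(f)$ gives $\|v\|_q^q\leq\|a\|_q^q\leq a_1^q+\|v\|_q^q$ and $a_1\leq\|u\|_p$. So Theorem \ref{main thm} yields
$$\big\|\,\|\xi\|_{\ell_q}\big\|_p\approx_{p,q}\|u\|_p+\|a\|_q\approx_q\|u\|_p+\|v\|_q.$$
For $p\leq q$, the last expression is equivalent to $\|f\|_{L_p+L_q}$; this is trivial if $p=q$ and is Holmstedt's formula \cite{Ho} if $p<q$. For $q\leq p$, it is equivalent to $\|f\|_{L_p\cap L_q}$, because $\|u\|_q\leq\|u\|_p$ and $\|v\|_p\leq\|a\|_p\leq\|a\|_q$.
\end{proof}

\section{Proof of Theorem \ref{modular thm}}\label{modular}

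We keep the notation of Section \ref{proofs}, with $f_k=0$ for $k>n$. Then $a_1<\infty$, and $a_j=\xi_j=\eta_j=0$ for $j>n$. Two properties of $\Phi$ will be used. First, the doubling condition gives $\gamma=\gamma(\Phi)>0$ such that
$$\Phi(st)\lesssim_\Phi s^\gamma\Phi(t)\quad(s\geq1,\ t\geq0),\qquad\Phi(t_1+t_2)\lesssim_\Phi\Phi(t_1)+\Phi(t_2)\quad(t_1,t_2\geq0).$$
Second, $\mathbb{E}\,\Phi(|h|)=\int_0^\infty d_h(\lambda)\,d\Phi(\lambda)$ for every random variable $h$.

\begin{proof}[Proof of the upper estimate]
By \eqref{pointwise} and \eqref{E bound},
$$\Phi(\|\xi\|_E)\lesssim_{E,\Phi}\Phi(\|a\|_E)+\max_{j\leq n}\Phi(j^{\alpha_E}\eta_j)\lesssim_\Phi\Phi(\|a\|_E)+\sum_{j=1}^nj^{\gamma\alpha_E}\Phi(\eta_j).$$
Lemma \ref{upper lemma} gives $d_{\eta_j}\leq2^{1-j}d_u$, so $\mathbb{E}\,\Phi(\eta_j)\leq2^{1-j}\,\mathbb{E}\,\Phi(u)$. It remains to take expectations and note that $\sum_{j\geq1}j^{\gamma\alpha_E}2^{1-j}<\infty$.
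\end{proof}

\begin{proof}[Proof of the lower estimate]
By Lemma \ref{lower lemma} and \eqref{dilation},
$$\mathbb{E}\,\Phi(\|\xi\|_E)\geq\mathbb{E}\,\Phi(\xi_1)\geq\tfrac13\,\mathbb{E}\,\Phi(u),\qquad\mathbb{E}\,\Phi(\|\xi\|_E)\gtrsim_{E,\Phi}m(A)\,\Phi(\|a\|_E).$$
Since $m(A)>\frac1{10}$, adding these inequalities finishes the proof.
\end{proof}

\end{document}
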